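# A Short Proof of the Error Bounds for Uplink and Downlink 3D mmWave Localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** One millimeter-wave (mmWave) base station can determine both the position and the orientation of a user. Abu-Shaban, Zhou, Abhayapala, Seco-Granados and Wymeersch found closed-form line-of-sight error bounds for this 3D problem, and deduced that the uplink and downlink scale differently. We give a short proof for arbitrary arrays and transmit beamformers. The channel bounds follow from one application of Pythagoras' theorem, and the orientation bound from one cross-product identity. The proof makes all orientation coefficients explicit and corrects one derivative in the original calculation. We also recover the multipath decomposition, with a bound on its relative error.

## I. Introduction

Large arrays and wide bandwidths allow a mmWave receiver to measure the direction of arrival (DOA), direction of departure (DOD) and time of arrival (TOA) of each path. These measurements locate and orient a user equipment (UE) relative to a single base station (BS). The resulting Cramér–Rao lower bounds (CRLBs) are called the squared position and orientation error bounds (SPEB and SOEB).

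The main theorem of Abu-Shaban et al. [1], stated in their Propositions 1 and 3, gives these bounds in closed form for a 3D line-of-sight (LOS) link. Their proof lists the blocks of the Fisher information matrix (FIM), passes to the equivalent FIM (EFIM) of [2], and differentiates coupled trigonometric equations. Geometric descriptions of the information were later obtained in 2D [3], [4]. The 3D extensions to two-way protocols [5] and to three rotation angles [6] continue to assemble a channel FIM and transform it by a Jacobian. We know of no proof of the 3D closed forms other than that in [1].

The work closest to our channel argument is by Le Magoarou and Paquelet [7]. They write a path as a Kronecker product and center the antenna and frequency coordinates, which makes its FIM block diagonal. They assume that the observation preserves inner products of the channel derivatives up to scale, and a general beamformer does not.

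Our other tools are also known. Eliminating a gain by orthogonal projection is classical [8], [9]. It produces the Fubini–Study metric (see, e.g., [10, Theorem 10.1]), whose additivity over tensor factors is standard. Our orientation argument uses the angular velocity of rigid-body kinematics, and is an infinitesimal form of the second Paden–Kahan subproblem [11]. Asymptotic separation of paths is studied in [1], [4], [12].

This paper combines these tools to make three contributions:

- It proves the channel CRLBs for any beamformer without assembling the FIM.
- It proves the LOS bounds for both link directions at once, with explicit coefficients and the exact condition for nonsingularity.
- It derives the multipath formula of [1, Proposition 2] and quantifies the approximation behind it.

Section II fixes the model. Sections III and IV state the results, numbered as in [1], and Section V discusses them. The whole proof of the main theorem consists of Section III-A and Appendices A and B. Appendix C treats multipath. No result of [1] is assumed.

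## II. Problem Formulation

### A. System Geometry

The BS array is centered at the origin. The UE array is centered at $\mathbf p\ne\mathbf 0$ and has orientation $\mathbf o=[\theta_0,\phi_0]^{\mathrm T}$, with rotation matrix

$$
\mathbf R=\mathbf R_z(\phi_0)\mathbf R_x(-\theta_0)=
\begin{bmatrix}
\cos\phi_0&-\sin\phi_0\cos\theta_0&-\sin\phi_0\sin\theta_0\\
\sin\phi_0&\cos\phi_0\cos\theta_0&\cos\phi_0\sin\theta_0\\
0&-\sin\theta_0&\cos\theta_0
\end{bmatrix}.\tag{1}
$$

A pair of angles $\boldsymbol\alpha=[\theta,\phi]^{\mathrm T}$ represents the direction $\mathbf n(\boldsymbol\alpha)=[\cos\phi\sin\theta,\ \sin\phi\sin\theta,\ \cos\theta]^{\mathrm T}$. Each array measures directions in its own frame. For the LOS path, put $\mathbf u=\mathbf n(\boldsymbol\alpha_{\rm BS})$ and $\mathbf v=\mathbf n(\boldsymbol\alpha_{\rm UE})$. With $\tau$ the delay and $c$ the speed of light,

$$
\mathbf p=c\tau\,\mathbf u,\qquad \mathbf u=-\mathbf R\mathbf v.\tag{2}
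$$

The LOS path has index $m=1$. Path $m\in\{2,\dots,M\}$ bounces once at an unknown point $\mathbf q_m$. We use only that its angles and delay are differentiable functions of $(\mathbf o,\mathbf p,\mathbf q_m)$.

The receiver and transmitter subscripts $(\mathrm R,\mathrm T)$ mean $(\mathrm{BS},\mathrm{UE})$ in the uplink and $(\mathrm{UE},\mathrm{BS})$ in the downlink.

### B. Channel and Transmission Model

An array with element coordinates $\boldsymbol\Delta\in\mathbb R^{3\times N}$ has the unit-norm response

$$
\mathbf a(\boldsymbol\alpha)=N^{-1/2}e^{-j\boldsymbol\Delta^{\mathrm T}\mathbf k},\qquad \mathbf k=\tfrac{2\pi}{\lambda}\mathbf n(\boldsymbol\alpha).\tag{3}
$$

Coordinates are measured from the centroid, so $\boldsymbol\Delta\mathbf 1=\mathbf 0$. For any beamformer $\mathbf F\in\mathbb C^{N_{\rm T}\times N_{\rm B}}$, the noiseless received signal is

$$
\boldsymbol\mu(t)=\sqrt{N_{\rm R}N_{\rm T}E_{\rm s}}\sum_{m=1}^M\beta_m\,\mathbf a_{{\rm R},m}\mathbf a_{{\rm T},m}^{\mathrm H}\mathbf F\,\mathbf s(t-\tau_m),\tag{4}
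$$

where the complex gains $\beta_m$ are unknown and $s_\ell(t)=\sum_{k=0}^{N_{\rm s}-1}x_{\ell,k}\,p(t-kT_{\rm s})$. The pulse $p(t)$ has unit energy and spectrum $P(f)$ supported in $[-W/2,W/2]$. Put $W_{\rm eff}^2=\int f^2|P(f)|^2df$.

We keep the conventions under which [1] evaluates its FIM. The information is averaged over uncorrelated, zero-mean, unit-energy pilots $x_{\ell,k}$. The observation captures the whole signal. The spectrum is centered, that is, $\int f|P(f)|^2df=0$.

### C. 3D Localization Problem

Let $d$ denote differentiation along an arbitrary direction in parameter space. In white Gaussian noise, the FIM is the matrix of the quadratic form

$$
Q=\frac1{N_0}\,\mathbb E\int\|d\boldsymbol\mu(t)\|^2\,dt,\tag{5}
$$

in the normalization of [1]. A change of parameters is a substitution in $Q$.

**Definition 1.** The EFIM of a set of parameters is the matrix of the form obtained by minimizing $Q$ over the increments of all other parameters.

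This agrees with the Schur complement used in [1], [2]. Indeed, for $\mathbf C\succ0$, completing the square gives

$$
\min_{\mathbf z}\left(\mathbf x^{\mathrm T}\mathbf A\mathbf x+2\mathbf x^{\mathrm T}\mathbf B\mathbf z+\mathbf z^{\mathrm T}\mathbf C\mathbf z\right)=\mathbf x^{\mathrm T}(\mathbf A-\mathbf B\mathbf C^{-1}\mathbf B^{\mathrm T})\mathbf x.\tag{6}
$$

Let $\mathbf J$ be the EFIM of $(\mathbf o,\mathbf p)$. The SOEB and SPEB are the traces of the orientation and position blocks of $\mathbf J^{-1}$.

## III. Fisher Information of the Channel Parameters

### A. Exact Expression

Put $\mathbf w_m=\mathbf F^{\mathrm T}\mathbf a_{{\rm T},m}^*$ and $g_m(t)=p(t-\tau_m)$, and define

$$
h=\sum_{m=1}^M h_m,\qquad h_m=\beta_m\,\mathbf a_{{\rm R},m}\otimes\mathbf w_m\otimes g_m\ \in\ \mathbb C^{N_{\rm R}}\otimes\mathbb C^{N_{\rm B}}\otimes L^2(\mathbb R).
$$

Then (4) reads $\mu_n(t)=\sqrt{N_{\rm R}N_{\rm T}E_{\rm s}}\sum_{\ell,k}x_{\ell,k}[h]_{n,\ell}(t-kT_{\rm s})$. In (5), products of different pilots average to zero, and the $N_{\rm s}$ time shifts have equal energy. Hence

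$$
Q=\gamma\|dh\|^2,\qquad \gamma=N_{\rm R}N_{\rm T}N_{\rm s}E_{\rm s}/N_0.\tag{7}
$$

By Parseval's theorem, we may identify $g_m$ with its spectrum $P(f)e^{-j2\pi f\tau_m}$.

### B. Bounds for a Single Path

Let $M=1$ and drop the path index. Put $G=\|\mathbf w\|^2$ and $\rho=\gamma|\beta|^2G$. With the two-column matrices $\dot{\mathbf A}=\partial\mathbf a_{\rm R}/\partial\boldsymbol\alpha_{\rm R}^{\mathrm T}$ and $\dot{\mathbf W}=\partial\mathbf w/\partial\boldsymbol\alpha_{\rm T}^{\mathrm T}$, define

$$
\begin{aligned}
\mathbf S_{\rm R}&=\Re\{\dot{\mathbf A}^{\mathrm H}\dot{\mathbf A}\}=\begin{bmatrix}R_\theta&X_{\theta,\phi}\\X_{\theta,\phi}&R_\phi\end{bmatrix},\\
\mathbf S_{\rm T}&=\Re\{\dot{\mathbf W}^{\mathrm H}(G\mathbf I-\mathbf w\mathbf w^{\mathrm H})\dot{\mathbf W}\}=\begin{bmatrix}L_\theta&Y_{\theta,\phi}\\Y_{\theta,\phi}&L_\phi\end{bmatrix}.
\end{aligned}\tag{8}
$$

The entries are the quantities with the same names in [1], where the two derivatives of $\mathbf a$ are written $-j\tilde{\mathbf K}\mathbf a$ and $-j\tilde{\mathbf P}\mathbf a$.

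**Proposition 1.** *If $\rho>0$, the EFIM of the DOA, DOD and TOA is given by*

$$
\min_{d\beta}Q=\rho\left(d\boldsymbol\alpha_{\rm R}^{\mathrm T}\mathbf S_{\rm R}\,d\boldsymbol\alpha_{\rm R}+G^{-2}d\boldsymbol\alpha_{\rm T}^{\mathrm T}\mathbf S_{\rm T}\,d\boldsymbol\alpha_{\rm T}+4\pi^2W_{\rm eff}^2\,d\tau^2\right).\tag{9}
$$

*If also $\mathbf S_{\rm R},\mathbf S_{\rm T}\succ0$, the CRLB matrix is block diagonal, with blocks*

$$
\mathbf C_{\rm R}=\frac{\mathbf S_{\rm R}^{-1}}{\gamma|\beta|^2G},\qquad
\mathbf C_{\rm T}=\frac{G\,\mathbf S_{\rm T}^{-1}}{\gamma|\beta|^2},\qquad
\mathrm{CRLB}(\tau)=\frac1{4\pi^2W_{\rm eff}^2\,\gamma|\beta|^2G}.\tag{10}
$$

*Proof.* Given in Appendix A.

The diagonal entries of (10) are the five bounds of [1, Proposition 1]. For example, $\mathrm{CRLB}(\theta_{\rm R})=R_\phi/[\rho(R_\theta R_\phi-X_{\theta,\phi}^2)]$. In 2D the elevations are known. Setting their increments to zero in (9) gives $\mathrm{CRLB}(\phi_{\rm R})=1/(\rho R_\phi)$ and $\mathrm{CRLB}(\phi_{\rm T})=G^2/(\rho L_\phi)$.

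## IV. Fisher Information of the Location Parameters

### A. Multipath: Exact and Approximate Information

The approximate approach of [1] discards the FIM blocks that couple different paths. It therefore replaces $Q$ by $\tilde Q=\gamma\sum_m\|dh_m\|^2$. Let $\tilde{\mathbf J}$ be the resulting EFIM of $\mathbf y=(\mathbf o,\mathbf p)$.

Partition the FIM of path $m$ into an angle-and-delay block $\boldsymbol\Lambda_m$, a gain block $\boldsymbol\Xi_m$ and a cross block $\boldsymbol\Pi_m$. Put $\boldsymbol\Lambda^{\rm e}_m=\boldsymbol\Lambda_m-\boldsymbol\Pi_m\boldsymbol\Xi_m^{-1}\boldsymbol\Pi_m^{\mathrm T}$. Write the increment of the path's angles and delay as $\mathbf U_m^{\mathrm T}d\mathbf y+\mathbf V_m^{\mathrm T}d\mathbf q_m$, with no second term for $m=1$.

To measure overlap between paths, let $\mathcal A_m$ be the complex span of $\mathbf a_{{\rm R},m}$ and its two angle derivatives, and let $\mathcal G_m=\operatorname{span}\{g_m,fg_m\}$. With $\mathsf P$ denoting orthogonal projection, put

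$$
\eta=(M-1)\max_{m\ne l}\ \|\mathsf P_{\mathcal A_m}\mathsf P_{\mathcal A_l}\|\,\|\mathsf P_{\mathcal G_m}\mathsf P_{\mathcal G_l}\|.\tag{11}
$$

The norms are operator norms, and $\eta=0$ if $M=1$.

**Proposition 2.** *(a) Whenever the indicated inverses exist,*

$$
\begin{aligned}
\tilde{\mathbf J}={}&\sum_{m=1}^M\mathbf U_m\boldsymbol\Lambda_m\mathbf U_m^{\mathrm T}-\sum_{m=1}^M\mathbf U_m\boldsymbol\Pi_m\boldsymbol\Xi_m^{-1}\boldsymbol\Pi_m^{\mathrm T}\mathbf U_m^{\mathrm T}\\
&-\sum_{m=2}^M\mathbf U_m\boldsymbol\Lambda_m^{\rm e}\mathbf V_m^{\mathrm T}\left(\mathbf V_m\boldsymbol\Lambda_m^{\rm e}\mathbf V_m^{\mathrm T}\right)^{-1}\mathbf V_m\boldsymbol\Lambda_m^{\rm e}\mathbf U_m^{\mathrm T}.
\end{aligned}\tag{12}
$$

*(b) For arbitrary arrays and beamformers, if $\eta<1$ then*

$$
(1-\eta)\tilde{\mathbf J}\preceq\mathbf J\preceq(1+\eta)\tilde{\mathbf J}.\tag{13}
$$

*(c) For fixed paths, $\eta\to0$ in each of the following limits:*

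- *$W\to\infty$, with distinct delays and a fixed pulse shape $P(f)=W^{-1/2}P_0(f/W)$.*
- *$N_{\rm R}\to\infty$, for a square uniform rectangular array (URA) or a uniform linear array (ULA) of fixed spacing, provided no two paths have proportional receive responses.*

*Proof.* Given in Appendix C.

Part (a) is [1, Proposition 2]. Parts (b) and (c) make precise the informal orthogonality argument of [1, Section III-B]. When $\tilde{\mathbf J}\succ0$ and $\eta<1$, the ratio of each exact squared bound to its approximation lies between $1/(1+\eta)$ and $1/(1-\eta)$. Distinct DOAs alone would not suffice in (c): directions that are mirror images in the plane of a URA have the same response for every $N_{\rm R}$.

### B. Closed Forms for LOS

Let $\psi=\phi_0-\phi_{\rm BS}$ and $\kappa=\sin\theta_{\rm BS}\sin\psi$. For $\kappa\neq0$, define

$$
\begin{aligned}
\mathbf D_{\rm BS}&=\frac1\kappa\begin{bmatrix}-\sin\theta_{\rm BS}&0\\ \cos\theta_{\rm BS}\cos\psi&\kappa\end{bmatrix},\\
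\mathbf D_{\rm UE}&=\frac1\kappa\begin{bmatrix}-\cos\theta_0\sin\theta_{\rm UE}-\sin\theta_0\cos\theta_{\rm UE}\sin\phi_{\rm UE}&-\sin\theta_0\sin\theta_{\rm UE}\cos\phi_{\rm UE}\\ \cos\theta_{\rm UE}\cos\phi_{\rm UE}&-\sin\theta_{\rm UE}\sin\phi_{\rm UE}\end{bmatrix}.
\end{aligned}\tag{14}
$$

**Proposition 3.** *Let $M=1$, $\rho>0$ and $\mathbf S_{\rm R},\mathbf S_{\rm T}\succ0$. In either link direction, $\mathbf J$ is nonsingular if and only if $\kappa\ne0$. In that case,*

$$
\mathrm{SPEB}=\|\mathbf p\|^2\,\mathrm{CRLB}(\theta_{\rm BS})+\|\mathbf p\|^2\sin^2\theta_{\rm BS}\,\mathrm{CRLB}(\phi_{\rm BS})+c^2\,\mathrm{CRLB}(\tau),\tag{15}
$$

$$
\mathrm{SOEB}=\operatorname{Tr}\left(\mathbf D_{\rm BS}\mathbf C_{\rm BS}\mathbf D_{\rm BS}^{\mathrm T}\right)+\operatorname{Tr}\left(\mathbf D_{\rm UE}\mathbf C_{\rm UE}\mathbf D_{\rm UE}^{\mathrm T}\right).\tag{16}
$$

*In 2D, assuming only $\rho,R_\phi,L_\phi>0$,*

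$$
\mathrm{SPEB}=\|\mathbf p\|^2\,\mathrm{CRLB}(\phi_{\rm BS})+c^2\,\mathrm{CRLB}(\tau),\qquad
\mathrm{SOEB}=\mathrm{CRLB}(\phi_{\rm BS})+\mathrm{CRLB}(\phi_{\rm UE}).
$$

*Proof.* Given in Appendix B.

The hypotheses say only that the matrices inverted in [1] are invertible. Let $\sigma^2_{\theta\phi}$ denote the off-diagonal entry of the corresponding block $\mathbf C$. Expanding (16) gives the form stated in [1]:

$$
\begin{aligned}
\mathrm{SOEB}={}&b_1\mathrm{CRLB}(\theta_{\rm BS})+b_2\mathrm{CRLB}(\phi_{\rm BS})+b_3\sigma^2_{\theta_{\rm BS}\phi_{\rm BS}}\\
&+b_4\mathrm{CRLB}(\theta_{\rm UE})+b_5\mathrm{CRLB}(\phi_{\rm UE})+b_6\sigma^2_{\theta_{\rm UE}\phi_{\rm UE}},
\end{aligned}
$$

where

$$
\begin{bmatrix}b_1&b_3/2\\b_3/2&b_2\end{bmatrix}=\mathbf D_{\rm BS}^{\mathrm T}\mathbf D_{\rm BS},\qquad
\begin{bmatrix}b_4&b_6/2\\b_6/2&b_5\end{bmatrix}=\mathbf D_{\rm UE}^{\mathrm T}\mathbf D_{\rm UE}.\tag{17}
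$$

Appendix B shows that the columns in (14) are the derivatives of $\mathbf o$ with respect to the four channel angles. Thus (17) agrees with the definition of the coefficients in [1, Appendix E].

## V. Discussion

### A. Downlink vs. Uplink

Fix everything except the number of receive antennas. By (3),

$$
\mathbf S_{\rm R}=\dot{\mathbf K}^{\mathrm T}\,\frac{\boldsymbol\Delta_{\rm R}\boldsymbol\Delta_{\rm R}^{\mathrm T}}{N_{\rm R}}\,\dot{\mathbf K},\qquad \dot{\mathbf K}=\frac{\partial\mathbf k}{\partial\boldsymbol\alpha_{\rm R}^{\mathrm T}}.
$$

A row of $n$ points with spacing $s$ has variance $s^2(n^2-1)/12$. So $\mathbf S_{\rm R}$ is proportional to $N_{\rm R}-1$ for a square URA, and to $N_{\rm R}^2-1$ for a ULA. Moreover $\gamma\propto N_{\rm R}$, while $G$, $\mathbf S_{\rm T}$ and (14) do not depend on $N_{\rm R}$. Propositions 1 and 3 now give the orders in [1, Table I]:

| Receiver | DOA CRLB | DOD and TOA CRLBs | Downlink SPEB | Uplink SPEB | SOEB, either link |
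|---|---|---|---|---|---|
| URA | $N_{\rm R}^{-2}$ | $N_{\rm R}^{-1}$ | $N_{\rm R}^{-1}$ | $N_{\rm R}^{-1}+N_{\rm R}^{-2}$ | $N_{\rm R}^{-1}+N_{\rm R}^{-2}$ |
| ULA (2D) | $N_{\rm R}^{-3}$ | $N_{\rm R}^{-1}$ | $N_{\rm R}^{-1}$ | $N_{\rm R}^{-1}+N_{\rm R}^{-3}$ | $N_{\rm R}^{-1}+N_{\rm R}^{-3}$ |

The orientation asymmetry also follows. In the downlink, (15) involves only $\mathbf C_{\rm T}$ and $\mathrm{CRLB}(\tau)$, and neither depends on $\mathbf o$. In the uplink, (15) is proportional to $1/G$, and $G$ depends on $\mathbf o$ through the DOD.

### B. A Corrected Derivative

Appendix E of the arXiv version of [1] prints

$$
\frac{\partial\theta_0}{\partial\phi_{\rm BS}}=-\frac{\tan\theta_{\rm BS}\tan\theta_0\cos\psi}{\tan\theta_0+\tan\theta_{\rm BS}\sin\psi},
$$

whereas (14) gives zero. Symmetry confirms the value zero. Rotating the UE rigidly about the vertical axis through the BS increases $\phi_{\rm BS}$ and $\phi_0$ equally, and leaves $\theta_0,\theta_{\rm BS},\theta_{\rm UE},\phi_{\rm UE}$ and $\tau$ unchanged.

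The correct coefficients are therefore $b_2=1$ and $b_3=2\cot\theta_{\rm BS}\cot\psi$. At $\theta_0=\theta_{\rm BS}=\pi/4$ and $\psi=\pi/6$, the printed derivative would give $b_2=4/3$. The form of the theorem and its scaling laws are unaffected.

### C. Comparison of the Proofs

| Step | Proof in [1] | Present proof |
|---|---|---|
| Channel information | 22 block formulas, specialized to one path | Four orthogonal terms in (18) |
| Unknown gain | Schur complement of a $6\times6$ matrix | One of those terms is set to zero |
| Position | Product of a $3\times5$ Jacobian and a $5\times5$ CRLB matrix | The spherical line element (19) |
| Orientation | Eight implicit derivatives, three expressed through others | Two components of (20) |

## VI. Conclusions

The closed-form LOS bounds rest on two facts. Once the gain is removed, changes in the receive direction, transmit direction and delay move the signal in orthogonal directions. Also, a rotation about an axis produces no motion along that axis, which separates the two orientation angles. These facts prove the main theorem of [1] for arbitrary arrays and beamformers in both link directions.

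## Appendix A: Proof of Proposition 1

Write $\mathbf a=\mathbf a_{\rm R}$. Because the array and the spectrum are centered,

$$
\mathbf a^{\mathrm H}d\mathbf a=-\tfrac{j}{N_{\rm R}}(\boldsymbol\Delta_{\rm R}\mathbf 1)^{\mathrm T}d\mathbf k=0,\qquad
\langle g,dg\rangle=-j2\pi\,d\tau\int f|P(f)|^2df=0.
$$

Split $d\mathbf w=\zeta\mathbf w+\mathbf w_\perp$, with $\zeta\in\mathbb C$ and $\mathbf w_\perp\perp\mathbf w$. The product rule gives

$$
dh=(d\beta+\zeta\beta)\,\mathbf a\otimes\mathbf w\otimes g+\beta\,d\mathbf a\otimes\mathbf w\otimes g+\beta\,\mathbf a\otimes\mathbf w_\perp\otimes g+\beta\,\mathbf a\otimes\mathbf w\otimes dg.\tag{18}
$$

Any two of these four terms are orthogonal in at least one factor. Only the first involves $d\beta$, and it vanishes for $d\beta=-\zeta\beta$. By (7) and Pythagoras' theorem,

$$
\min_{d\beta}Q=\gamma|\beta|^2\left(G\|d\mathbf a\|^2+\|\mathbf w_\perp\|^2+G\|dg\|^2\right).
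$$

By the definitions of $\mathbf S_{\rm R}$, $\mathbf S_{\rm T}$ and $W_{\rm eff}$,

$$
\|d\mathbf a\|^2=d\boldsymbol\alpha_{\rm R}^{\mathrm T}\mathbf S_{\rm R}\,d\boldsymbol\alpha_{\rm R},\qquad \|dg\|^2=4\pi^2W_{\rm eff}^2\,d\tau^2,
$$

$$
\|\mathbf w_\perp\|^2=\|d\mathbf w\|^2-|\mathbf w^{\mathrm H}d\mathbf w|^2/G=d\boldsymbol\alpha_{\rm T}^{\mathrm T}\mathbf S_{\rm T}\,d\boldsymbol\alpha_{\rm T}/G.
$$

This proves (9). Inverting its three blocks gives (10). ∎

## Appendix B: Proof of Proposition 3

Neither $\mathbf u$ nor $\mathbf v$ is at a pole of its spherical coordinates, since otherwise $\mathbf S_{\rm R}$ or $\mathbf S_{\rm T}$ would have a zero column. The channel angles are therefore smooth functions of $(\mathbf o,\mathbf p)$.

*Position.* By (2), the spherical coordinates of $\mathbf p$ are $(c\tau,\theta_{\rm BS},\phi_{\rm BS})$. Their increments determine $d\mathbf p$, and

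$$
\|d\mathbf p\|^2=c^2d\tau^2+\|\mathbf p\|^2\left(d\theta_{\rm BS}^2+\sin^2\theta_{\rm BS}\,d\phi_{\rm BS}^2\right).\tag{19}
$$

*Orientation.* Let $\mathbf e=[0,0,1]^{\mathrm T}$, and let $\mathbf r=[\cos\phi_0,\sin\phi_0,0]^{\mathrm T}$ be the first column of $\mathbf R$. By (1), increasing $\phi_0$ rotates the UE about $\mathbf e$, and increasing $\theta_0$ rotates it about $-\mathbf r$. That is, $(d\mathbf R)\mathbf x=\boldsymbol\omega\times\mathbf R\mathbf x$ for all $\mathbf x$, where $\boldsymbol\omega=\mathbf e\,d\phi_0-\mathbf r\,d\theta_0$. Differentiating $\mathbf u=-\mathbf R\mathbf v$ gives

$$
d\mathbf u+\mathbf R\,d\mathbf v=\boldsymbol\omega\times\mathbf u=(\mathbf u\times\mathbf r)\,d\theta_0+(\mathbf e\times\mathbf u)\,d\phi_0.\tag{20}
$$

The inner product with $\mathbf e$ removes $d\phi_0$, and the inner product with $\mathbf r$ removes $d\theta_0$. In both cases the remaining coefficient is the triple product $\det[\mathbf e,\mathbf u,\mathbf r]=\kappa$. With $\mathbf E=[\mathbf e,\mathbf r]^{\mathrm T}$, we obtain

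$$
\kappa\,d\mathbf o=\mathbf E\,d\mathbf u+\mathbf E\mathbf R\,d\mathbf v.\tag{21}
$$

Suppose $\kappa\ne0$. From (1),

$$
\mathbf E\mathbf u=\begin{bmatrix}\cos\theta_{\rm BS}\\ \sin\theta_{\rm BS}\cos(\phi_0-\phi_{\rm BS})\end{bmatrix},\qquad
\mathbf E\mathbf R\mathbf v=\begin{bmatrix}\cos\theta_0\cos\theta_{\rm UE}-\sin\theta_0\sin\theta_{\rm UE}\sin\phi_{\rm UE}\\ \sin\theta_{\rm UE}\cos\phi_{\rm UE}\end{bmatrix}.
$$

With $\mathbf E$ and $\mathbf R$ held fixed, their Jacobians in $\boldsymbol\alpha_{\rm BS}$ and $\boldsymbol\alpha_{\rm UE}$ are $\kappa\mathbf D_{\rm BS}$ and $\kappa\mathbf D_{\rm UE}$. So (21) reads

$$
d\mathbf o=\mathbf D_{\rm BS}\,d\boldsymbol\alpha_{\rm BS}+\mathbf D_{\rm UE}\,d\boldsymbol\alpha_{\rm UE}.\tag{22}
$$

*The bounds.* Let $\mathbf T$ be the $5\times5$ matrix taking $(d\mathbf o,d\mathbf p)$ to $(d\boldsymbol\alpha_{\rm BS},d\boldsymbol\alpha_{\rm UE},d\tau)$. We have just recovered its input from its output, so it is invertible. By Proposition 1,

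$$
\mathbf J=\mathbf T^{\mathrm T}\mathbf C^{-1}\mathbf T,\qquad \mathbf C=\operatorname{diag}\left(\mathbf C_{\rm BS},\mathbf C_{\rm UE},\mathrm{CRLB}(\tau)\right).
$$

Hence $\mathbf J^{-1}=\mathbf T^{-1}\mathbf C\,\mathbf T^{-\mathrm T}$. This is the covariance of $(d\mathbf o,d\mathbf p)$ when the channel increments are taken to be random, with mean zero and covariance $\mathbf C$. Thus $\mathrm{SPEB}=\mathbb E\|d\mathbf p\|^2$ and $\mathrm{SOEB}=\mathbb E\|d\mathbf o\|^2$. Now (19) gives (15). The two terms of (22) are uncorrelated, which gives (16).

*The singular case.* If $\kappa=0$, then $\mathbf u\in\operatorname{span}\{\mathbf e,\mathbf r\}$. Take $d\mathbf p=\mathbf 0$ and choose $d\mathbf o\ne\mathbf 0$ so that $\boldsymbol\omega=\mathbf u$. Then $d\tau=0$ and $d\mathbf u=\mathbf 0$, and (20) gives $d\mathbf v=\mathbf 0$. All channel increments vanish, so $\mathbf J$ is singular.

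*The 2D case.* Here $\theta_0=0$ and $\theta_{\rm BS}=\theta_{\rm UE}=\pi/2$ are known, and (2) gives $\phi_0=\phi_{\rm BS}-\phi_{\rm UE}+\pi$ modulo $2\pi$. The form (9) is diagonal. Taking the same expectations of (19) and of $(d\phi_{\rm BS}-d\phi_{\rm UE})^2$ gives the stated bounds. ∎

## Appendix C: Proof of Proposition 2

*(a)* The increments $d\beta_m$ and $d\mathbf q_m$ occur only in the $m$th term of $\tilde Q$, so the terms can be minimized separately. By (6), minimizing over $d\beta_m$ leaves the form with matrix $\boldsymbol\Lambda_m^{\rm e}$, evaluated at $\mathbf U_m^{\mathrm T}d\mathbf y+\mathbf V_m^{\mathrm T}d\mathbf q_m$. For $m\ge2$, apply (6) again to $d\mathbf q_m$. Summing gives (12).

*(b)* Assume $M\ge2$. By the product rule, $dh_m\in\mathcal A_m\otimes\mathbb C^{N_{\rm B}}\otimes\mathcal G_m$. Operator norms multiply under tensor products, so for $m\ne l$,

$$
|\langle dh_m,dh_l\rangle|\le\frac{\eta}{M-1}\|dh_m\|\,\|dh_l\|\le\frac{\eta}{2(M-1)}\left(\|dh_m\|^2+\|dh_l\|^2\right).
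$$

Summing over ordered pairs gives $(1-\eta)\tilde Q\le Q\le(1+\eta)\tilde Q$. Minimizing over the gain and bounce-point increments gives (13).

*(c)* Both factors in (11) are at most one. It suffices to show that, for each pair of paths, one factor tends to zero. Each factor is the norm of the matrix of inner products between orthonormal bases of the two spaces.

For the bandwidth limit, $\{g_m,(f/W_{\rm eff})g_m\}$ is an orthonormal basis of $\mathcal G_m$, and $\sigma=W_{\rm eff}/W$ is constant. The cross inner products are

$$
\int_{-1/2}^{1/2}(x/\sigma)^i\,|P_0(x)|^2e^{j2\pi Wx(\tau_m-\tau_l)}dx,\qquad i=0,1,2.
$$

They tend to zero by the Riemann–Lebesgue lemma.

For a ULA with $n$ elements, let $k$ run from $-(n-1)/2$ to $(n-1)/2$ in unit steps, and put $\xi_k=k\sqrt{12/(n^2-1)}$. Let $\nu_m$ be the phase step of path $m$ between adjacent elements. Then $\mathcal A_m$ lies in the space with orthonormal basis $(n^{-1/2}e^{-jk\nu_m})_k$ and $(n^{-1/2}\xi_ke^{-jk\nu_m})_k$. The cross inner products are

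$$
\frac1n\sum_k\xi_k^{\,i}\,e^{jk\nu},\qquad i=0,1,2,
$$

where $\nu=\nu_m-\nu_l\notin2\pi\mathbb Z$ because the responses are not proportional. The partial sums of $e^{jk\nu}$ have modulus at most $1/|\sin(\nu/2)|$. Since $|\xi_k|\le\sqrt3$, each sequence $\xi_k^{\,i}$ is bounded by $3$ and has total variation at most $6$. Summation by parts bounds each inner product by $9/(n|\sin(\nu/2)|)$, which tends to zero.

For an $n\times n$ URA, $\mathcal A_m$ lies in the tensor product of two such spaces, one for each axis. Nonproportional responses have $\nu\notin2\pi\mathbb Z$ on at least one axis. The factor from that axis tends to zero, and the other is at most one. ∎

## References

[1] Z. Abu-Shaban, X. Zhou, T. Abhayapala, G. Seco-Granados, and H. Wymeersch, "Error bounds for uplink and downlink 3D localization in 5G millimeter wave systems," *IEEE Trans. Wireless Commun.*, vol. 17, no. 8, pp. 4939–4954, 2018. arXiv:1704.03234.

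[2] Y. Shen and M. Z. Win, "Fundamental limits of wideband localization—Part I: A general framework," *IEEE Trans. Inf. Theory*, vol. 56, no. 10, pp. 4956–4980, 2010.

[3] R. Mendrzik, H. Wymeersch, G. Bauch, and Z. Abu-Shaban, "Harnessing NLOS components for position and orientation estimation in 5G mmWave MIMO," arXiv:1712.01445, 2017.

[4] A. Kakkavas, M. H. Castañeda García, R. A. Stirling-Gallacher, and J. A. Nossek, "Performance limits of single-anchor millimeter-wave positioning," *IEEE Trans. Wireless Commun.*, vol. 18, no. 11, pp. 5196–5210, 2019.

[5] Z. Abu-Shaban, H. Wymeersch, T. Abhayapala, and G. Seco-Granados, "Single-anchor two-way localization bounds for 5G mmWave systems," *IEEE Trans. Veh. Technol.*, vol. 69, no. 6, pp. 6388–6400, 2020.

[6] M. A. Nazari, G. Seco-Granados, P. Johannisson, and H. Wymeersch, "MmWave 6D radio localization with a snapshot observation from a single BS," arXiv:2204.05189, 2022.

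[7] L. Le Magoarou and S. Paquelet, "Performance of MIMO channel estimation with a physical model," arXiv:1902.07031, 2019.

[8] P. Stoica and A. Nehorai, "MUSIC, maximum likelihood, and Cramér–Rao bound," *IEEE Trans. Acoust., Speech, Signal Process.*, vol. 37, no. 5, pp. 720–741, 1989.

[9] L. L. Scharf and L. T. McWhorter, "Geometry of the Cramér–Rao bound," *Signal Process.*, vol. 31, no. 3, pp. 301–311, 1993.

[10] X. Meng, "SN-ASMO: Satellite-navigation array spatial-manifold precise observation theory," arXiv:2608.13611, 2026.

[11] R. M. Murray, Z. Li, and S. S. Sastry, *A Mathematical Introduction to Robotic Manipulation*. CRC Press, 1994.

[12] Y. Wang, Y. Wu, and Y. Shen, "Joint spatiotemporal multipath mitigation in large-scale array localization," *IEEE Trans. Signal Process.*, vol. 67, no. 3, pp. 783–797, 2019.
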